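# A short proof of superrigidity for solvable $S$-arithmetic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morris and Studenmund proved a superrigidity theorem over nonarchimedean local fields for solvable $S$-arithmetic groups, and more generally for groups whose semisimple part is superrigid. We give a simpler proof. In characteristic zero, the Zariski closure of the graph of a representation is isogenous to a product $G\times E$. Here $G$ is the ambient algebraic group, and the solvable part of the arithmetic group is central in $E$. In positive characteristic only $E$ occurs. Each factor is then extended directly. The same proof covers archimedean fields.

## 1. The theorem

Algebraic groups are linear. A bar denotes Zariski closure, and *dense* always means Zariski dense.

Let $\Lambda$ be a subgroup of a topological group $P$, and let $X$ be a Hausdorff topological group. A homomorphism $\beta\colon\Lambda\to X$ **almost extends** to $P$ if there are

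- a finite-index open subgroup $P_0\le P$ and a finite-index subgroup $\Lambda_0\le\Lambda\cap P_0$,
- a finite normal subgroup $N$ of $X$,
- a continuous homomorphism $\hat\beta\colon P_0\to X/N$, and
- a compact subgroup $K\le X/N$ that centralizes $\hat\beta(P_0)$,

such that $\beta(\gamma)N\in\hat\beta(\gamma)K$ for all $\gamma\in\Lambda_0$.

Let $L$ be a local field. As in [MS, Definition 1.1], $\Lambda$ is **$L$-superrigid** in $P$ if, for every homomorphism $\alpha\colon\Lambda\to\mathrm{GL}_n(L)$, such data exist with $X=\overline{\alpha(\Lambda_0)}(L)$. This makes sense as soon as a finite-index subgroup of $\Lambda$ lies in $P$.

Let $G=MTU$ be a connected $\mathbb Q$-group, where $M$ is a semisimple $\mathbb Q$-group, $T$ is a $\mathbb Q$-torus centralizing $M$, and $U$ is the unipotent radical. Let $S$ be a finite set of primes, and put $\mathbb Z_S=\mathbb Z[1/p:p\in S]$. Let $\Gamma\le G(\mathbb Q)$ be dense. For a $\mathbb Q$-subgroup $A\le G$, write
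$$A_S=A(\mathbb R)\times\prod_{p\in S}A(\mathbb Q_p),\qquad A_\Gamma=\Gamma\cap A .$$
Embed $\Gamma$ diagonally in $G_S$. Let $K_T$ be the maximal compact subgroup of $T_S$, and put
$$G_S^\Gamma=T_\Gamma M_SK_TU_S .$$

**Theorem A.** *Let $L$ be a local field. Assume:*

1. *A finite-index subgroup of $\Gamma$ lies in $G(\mathbb Z_S)$.*
2. *$M_\Gamma T_\Gamma U_\Gamma$ has finite index in $\Gamma$.*
3. *$M_\Gamma$ is $L$-superrigid in $M_S$. If $\operatorname{char}L=0$, the Zariski closure of the image of every homomorphism $M_\Gamma\to\mathrm{GL}_n(L)$ has semisimple identity component.*
4. *If $L$ is nonarchimedean, then for every finite-index subgroup $\Gamma'\le\Gamma$, the group $(\Gamma'\cap U)/([\Gamma',\Gamma']\cap U)$ has no infinite cyclic quotient.*

*Then $\Gamma$ is $L$-superrigid in $G_S^\Gamma$.*

### Previous work

For nonarchimedean $L$, this is the main theorem of Morris and Studenmund [MS, Theorem 2.3]. They make two further assumptions that we do not need: that $\Gamma$ contains a finite-index subgroup of $G(\mathbb Z)$, and that representations of $M_\Gamma$ are bounded when $\operatorname{char}L>0$.

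Theirs is the only proof I know of. It has three cases.

- **$L=\mathbb Q_p$ with $p\in S$.** The target is decomposed into three factors, each treated separately. For the last factor, one determines the unipotent radical of a graph closure and takes a Levi subgroup.
- **$L=\mathbb Q_p$ with $p\notin S$.** A different extension is built from valuations of eigenvalues. One then shows that four compact groups generate a bounded group, and that this group centralizes the extension.
- **$\operatorname{char}L>0$.** The second argument is adapted.

Morris and Studenmund deduce a theorem on solvable groups over number fields that holds for every local field [MS, Theorem 1.7]. For archimedean fields they quote Witte's theorem [W], which is proved using syndetic hulls.

### What is new

We split the closure of the graph of the *whole* representation as $G\times E$, up to isogeny, before using the topology of $L$. Whether $p\in S$ then matters only for the inclusion $\Gamma\to G(\mathbb Q_p)$, which extends if $p\in S$ and is bounded if not. So the second case above disappears. The treatment of $E$ is the same in every characteristic, so it also covers the third case.

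In particular, we do not use the following ingredients of [MS]:

- the finite generation of $T_\Gamma$ (the unit theorem for tori);
- Abels's results [A] on roots and on compactly generated subgroups of $p$-adic unipotent groups;
- the lemma on groups generated by compact subgroups [MS, Lemma 2.6];
- the theory of lattices in nilpotent Lie groups.

Sections 2 and 3 contain the complete proof of [MS, Theorem 2.3]. Section 4 adds the archimedean case and deduces [MS, Theorem 1.7] without using [W]. We do not reprove Witte's theorem itself, which has a different ambient group and no compact error term.

Several ideas are borrowed. Taking the closure of a graph is classical [R, Chapter II], and graphs are used in [W] and [MS]. Lemma 2 is a variant of the rank inequality in [R, Theorem 2.10] and [MS, Lemma 2.4]. The uses of a central torus, of hypothesis (4), and of the discreteness of $T_\Gamma$ follow [MS]. All these steps are proved below.

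## 2. Preliminaries

Besides basic properties of Zariski closures, we use four textbook facts.

**(F1)** Over an algebraically closed field, a connected nilpotent algebraic group is the direct product of its unique maximal torus and its unipotent radical. In characteristic zero, both factors are defined over any field of definition of the group. A normal torus in a connected group is central. [Sp, 6.3.2 and 3.2.9]

**(F2)** Let $\operatorname{char}L=0$, and let $f\colon A\to A_1$ be a homomorphism of $L$-groups, where $A$ is connected semisimple or a torus. Then $f$ maps some connected normal $L$-subgroup of $A$ onto $f(A)$ with finite kernel. (Take the product of the almost simple factors not killed by $f$, or an almost complementary subtorus to $(\ker f)^\circ$.) [Sp, 8.1.5 and 13.2.3]

**(F3)** Over a local field of characteristic zero, an isogeny induces an open map on rational points, with image of finite index. (This follows from the inverse function theorem and the finiteness of $H^1$ of the kernel.) [PR, §§3.1 and 6.4]

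**(F4)** If $D$ is an $L$-torus, then $D(L)$ has a unique maximal compact subgroup $K_D$. If $L$ is nonarchimedean, then $D(L)/K_D\cong\mathbb Z^r$ for some $r$. If $L$ is archimedean, then $D(L)\cong K_D\times\mathbb R^r$.

**Lemma 1.** *Let $\beta\colon\Lambda\to X$ and $\beta'\colon\Lambda\to X'$ be homomorphisms, and let $f\colon X\to Y$ be a continuous homomorphism.*

*(a) If $\beta$ and $\beta'$ almost extend, so does $(\beta,\beta')$.*

*(b) Suppose $Y$ is the group of $L$-points of an algebraic group in which $f(X)$ is dense. If $\beta$ almost extends, so does $f\beta$.*

*(c) Suppose $f$ is open, with finite kernel and image of finite index. If $f\beta$ almost extends, so does $\beta$.*

*Proof.* (a) Intersect the finite-index subgroups, and take products of the other data.

(b) The normalizer of the finite group $f(N)$ is Zariski closed and contains $f(X)$. So $f(N)$ is normal in $Y$. Push the data forward along $X/N\to Y/f(N)$.

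(c) Let $(P_0,\Lambda_0,N,\varphi,K)$ be data for $f\beta$. The group $f^{-1}(N)$ is finite and normal, and $f$ identifies $X/f^{-1}(N)$ with an open finite-index subgroup $Y'$ of $Y/N$. Use $\varphi^{-1}(Y')$, $\Lambda_0\cap\varphi^{-1}(Y')$ and $K\cap Y'$ in place of $P_0$, $\Lambda_0$ and $K$. ∎

**Lemma 2.** *Let $U$ be a unipotent $\mathbb Q$-group and $\Lambda\le U(\mathbb Q)$. Let $W$ be a unipotent group over an algebraically closed field $\Omega$, and let $\varphi\colon\Lambda\to W$ be a homomorphism with dense image. Then $\dim W\le\dim U$. If $\operatorname{char}\Omega>0$, then $\dim W=0$.*

*Proof.* We use induction on $\dim U$, the case $U=1$ being trivial. Choose a normal $\mathbb Q$-subgroup $U'$ with $U/U'\cong\mathbb G_a$. Put $W'=\overline{\varphi(\Lambda\cap U')}$, which is normal in $W$. The image of $\Lambda$ in $W/W'$ is dense. It is also locally cyclic, because it is a quotient of a subgroup of $\mathbb Q$.

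In characteristic zero, $W/W'$ is therefore a vector group. A locally cyclic subgroup of a vector group lies on a line, so $\dim W/W'\le1$. In positive characteristic, $W/W'$ has finite exponent. A locally cyclic group of finite exponent is finite, so $\dim W/W'=0$. Now apply the induction hypothesis to $W'$. ∎

## 3. Proof of Theorem A

Put $P=G_S^\Gamma$, and let $\alpha\colon\Gamma\to\mathrm{GL}_n(L)$ be a homomorphism.

If $\operatorname{char}L=0$, replace $\alpha$ by its graph $\gamma\mapsto(\gamma,\alpha(\gamma))\in G(L)\times\mathrm{GL}_n(L)$. This is again a linear representation over $L$. The first projection $\pi$ satisfies $\pi\alpha(\gamma)=\gamma$.

Using (1), choose a torsion-free finite-index subgroup $\Gamma_1\le\Gamma$ inside $G(\mathbb Z_S)$, by intersecting $\Gamma$ with a congruence subgroup. For $A\in\{M,T,U\}$, put
$$H_A=\overline{\alpha(\Gamma_1\cap A)}^{\,\circ},\qquad A_\Delta=\Gamma_1\cap A\cap\alpha^{-1}(H_A).$$
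Then $A_\Delta$ has finite index in $A_\Gamma$, and $\alpha(A_\Delta)$ is dense in $H_A$. Since $U_\Delta$ is normal in $\Gamma_1$, the product $\Delta=M_\Delta T_\Delta U_\Delta$ is a group, with $\Delta\cap U=U_\Delta$. By (2) it has finite index in $\Gamma$, so it is dense in $G$. The $L$-group
$$H=\overline{\alpha(\Delta)}=H_MH_TH_U$$
is connected. Here $H_T$ is commutative and centralizes $H_M$, while $H_U$ is nilpotent and normal in $H$.

**It suffices to show that $\alpha\colon\Delta\to H(L)$ almost extends to $P$.** Indeed, if we passed to the graph, then Lemma 1(b) for the second projection gives the same statement for the original representation. The target is the one required for superrigidity, because a connected Zariski closure does not change on passing to a finite-index subgroup.

### Step 1. Splitting off $G$

By (F1), $H_U=C\times W$, where $C$ is a torus and $W$ is connected and unipotent. Both factors are normal in $H$, so **$C$ is central in $H$**. The projection of $\alpha(U_\Delta)$ to $W$ is dense, so Lemma 2 applies to $W$.

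If $\operatorname{char}L>0$, the lemma gives $W=1$. In this case put $E=H$ and $q=\mathrm{id}$, and go to Step 2.

Suppose $\operatorname{char}L=0$. Then $\dim W\le\dim U$, and $H_M$ is semisimple by (3). The map $\pi$ sends $H_M,H_T,H_U$ into $M,T,U$ respectively. It therefore kills $C$ and the unipotent part of $H_T$. By (F2), there are a connected normal $L$-subgroup $M'\le H_M$ and an $L$-torus $T'\le H_T$ that $\pi$ maps onto $\pi(H_M)$ and $\pi(H_T)$ with finite kernels. Put
$$B=M'T'W .$$
The groups $H_M$, $H_T$ and $C$ normalize $M'T'$, and $W$ is normal in $H$. Hence $B$ is a normal $L$-subgroup of $H=H_MH_TCW$. Moreover,
$$\pi(B)=\pi(H)=G,\qquad \dim B\le\dim M+\dim T+\dim U=\dim G .$$
Thus $\pi|_B$ is an isogeny onto $G$. Let $q\colon H\to E=H/B$ be the quotient map. Then
$$(\pi,q)\colon H\longrightarrow G\times E$$
has finite kernel, and both sides are connected of the same dimension. So it is an isogeny. By (F3) and Lemma 1(a),(c), it suffices to show that $\pi\alpha$ and $q\alpha$ almost extend.

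The map $\pi\alpha$ is the inclusion $\Delta\to G(L)$. The field $L$ is a finite extension of some $\mathbb Q_p$, where $\mathbb Q_\infty=\mathbb R$.

- If $p\in S\cup\{\infty\}$, the projection $P\to G(\mathbb Q_p)$ extends $\pi\alpha$.
- Otherwise $\Delta\subseteq G(\mathbb Z_p)$. Take the trivial homomorphism as the extension, with $K=G(\mathbb Z_p)$.

### Step 2. The factor $E$

In every characteristic, it remains to treat $\beta=q\alpha\colon\Delta\to E(L)$.

Since $q(W)=1$, the group $\beta(U_\Delta)$ lies in the central $L$-torus $D=q(C)$. So $\beta(T_\Delta)$ commutes with $\beta(U_\Delta)$ as well as with $\beta(M_\Delta T_\Delta)$. Thus **$\beta(T_\Delta U_\Delta)$ is central in $E$**. In particular, $E$ is the product of its centre and $E_M=q(H_M)$.

*The unipotent part.* There is a continuous homomorphism $\chi\colon U_S\to D(L)$, invariant under conjugation by $G_S$, such that
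$$\beta(u)\in\chi(u)K_D\qquad\text{for all }u\in U_\Delta. \tag{$*$}$$
For nonarchimedean $L$ we can take $\chi=1$. Indeed, since $D$ is central, $mtu\mapsto\beta(u)K_D$ is a homomorphism $\Delta\to D(L)/K_D\cong\mathbb Z^r$. It kills $[\Delta,\Delta]$, so it kills $U_\Delta$ by (4). For archimedean $L$, we construct $\chi$ in §4.1.

*The semisimple part.* Hypothesis (3) gives extension data for $\alpha|_{M_\Gamma}$, with a target that contains $H_M(L)$ as an open subgroup of finite index. By Lemma 1(c) and then 1(b), the map $\beta\colon M_\Delta\to E_M(L)$ almost extends to $M_S$. Let $(M_0,\Lambda_0,N,\mu,K_M)$ be the data.

The group $J=M_S\cap T_S$ is finite and central in $M_S$. Let $N'\le E_M(L)$ be the preimage of $\mu(J\cap M_0)$; it is finite. The group $N'/N$ commutes with $\mu(M_0)$ and with $K_M$, so $\beta(\Lambda_0)$ normalizes $N'$. By density, $E_M$ normalizes $N'$, and hence so does $E$. From now on we view $\mu$ and $K_M$ in $E(L)/N'$. Then $\mu$ kills $J\cap M_0$.

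*The torus part.* Since $\mathbb Z_S$ is discrete in $\mathbb R\times\prod_{p\in S}\mathbb Q_p$, hypothesis (1) makes $T_\Gamma$ discrete in $T_S$. So the compact group $K_T$ is open in $K_TT_\Gamma$, and it meets the torsion-free group $T_\Delta$ trivially. Thus $K_T\times T_\Delta$ is an open finite-index subgroup of $K_TT_\Gamma$.

*The extension.* By (F3), multiplication $(M_S\times T_S)\ltimes U_S\to G_S$ is an open homomorphism. Its kernel is $\{(z,z^{-1},1):z\in J\}$. Since $J\subseteq K_T$, the preimage of $P$ is $(M_S\times K_TT_\Gamma)\ltimes U_S$. Multiplication therefore maps
$$\widetilde P_0=(M_0\times K_T\times T_\Delta)\ltimes U_S$$
openly onto an open finite-index subgroup $P_0$ of $P$. Define
$$\widetilde P_0\to E(L)/N',\qquad (m,k,t,u)\mapsto\mu(m)\,\beta(t)\,\chi(u).$$
This is a continuous homomorphism, because $\beta(t)$ and $\chi(u)$ are central and $\chi$ is invariant under conjugation. It kills $(z,z^{-1},1,1)$ for $z\in J\cap M_0$. So it descends to a continuous homomorphism $\hat\beta\colon P_0\to E(L)/N'$.

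Let $K$ be the product of $K_M$ and the central image of $K_D$. It is a compact subgroup that centralizes $\hat\beta(P_0)$. For $\gamma=mtu$ in the finite-index subgroup $\Lambda_0T_\Delta U_\Delta$ of $\Delta$, we have
$$\beta(\gamma)N'\in\mu(m)K_M\cdot\beta(t)\cdot\chi(u)K_D=\hat\beta(\gamma)K .$$
So $\beta$ almost extends. ∎

## 4. Archimedean fields and solvable groups

We use the following special case of Malcev's extension theorem.

**Lemma 3.** *Let $\Lambda\le U(\mathbb Q)$ be dense, and let $k$ be a field of characteristic zero. Every homomorphism $\lambda\colon\Lambda\to k^r$ extends to a homomorphism of $k$-groups $U\to\mathbb G_a^r$.*

*Proof.* The closure of the graph of $\lambda$ is a unipotent $k$-subgroup of $U\times\mathbb G_a^r$ that projects onto $U$. By Lemma 2, the kernel of this projection is a finite subgroup of $\mathbb G_a^r$, so it is trivial. The projection is therefore an isomorphism, and the closure is the graph of the required extension. ∎

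### 4.1. Construction of $\chi$ for archimedean $L$

Write $D(L)=K_D\times\mathbb R^r$, and let $\lambda\colon U_\Delta\to\mathbb R^r$ be the second component of $\beta|_{U_\Delta}$. Comparing dimensions in $G=\overline{M_\Delta}\,\overline{T_\Delta}\,\overline{U_\Delta}$ shows that $U_\Delta$ is dense in $U$. So Lemma 3 extends $\lambda$ to $U$.

Since $D$ is central, $\lambda$ is invariant under conjugation by $\Delta$. By density, its extension is invariant under $G$. The composite $\chi\colon U_S\to U(\mathbb R)\to\mathbb R^r$ satisfies $(*)$. This completes the proof of Theorem A for all $L$.

### 4.2. Solvable groups over number fields

Let $\mathcal G$ be a solvable algebraic group over a number field $F$. Let $\Sigma$ be a finite set of places of $F$, and let $\mathcal O_\Sigma$ be the ring of $\Sigma$-integers. Let $\Gamma\le\mathcal G(F)$ be dense and $\Sigma$-arithmetic, that is, commensurable with $\mathcal G(\mathcal O_\Sigma)$.

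Let $G$ be the identity component of the closure of $\Gamma$ in $\operatorname{Res}_{F/\mathbb Q}\mathcal G$, and let $U$ be its unipotent radical. Let $S$ be the set of residue characteristics of the nonarchimedean places in $\Sigma$. Let $\mathcal C/U_S$ be the maximal compact subgroup of $G_S/U_S$.

**Theorem B** ([MS, Theorem 1.7]). *Suppose that $\Sigma$ contains a nonarchimedean place, or that $[\mathcal G^\circ,\mathcal G^\circ]$ is the unipotent radical of $\mathcal G$. Then $\Gamma$ is $L$-superrigid in $\Gamma\mathcal C$ for every local field $L$.*

*Proof.* Write $\mathcal G^\circ=\mathcal T\ltimes\mathcal U$ over $F$, with $\mathcal T$ a torus and $\mathcal U$ unipotent. We check the hypotheses of Theorem A for $\Gamma\cap G$. Let $\Gamma'$ be any finite-index subgroup of $\Gamma\cap G$.

A homomorphism of $F$-groups $\mathcal A\to\mathcal G$ maps a congruence subgroup of $\mathcal A(\mathcal O_\Sigma)$ into $\mathcal G(\mathcal O_\Sigma)$, as one sees by clearing denominators. Hence it maps a finite-index subgroup of $\mathcal A(\mathcal O_\Sigma)$ into $\Gamma'$. We use this twice.

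- The projection $\mathcal G^\circ\to\mathcal T$ shows that $(\Gamma'\cap\mathcal T)(\Gamma'\cap\mathcal U)$ has finite index in $\Gamma'$.
- For $u\in\mathcal U(F)$, the map $x\mapsto u^x=\exp(x\log u)$ gives an integer $m\ge1$ such that $u^{mx}\in\Gamma'$ for all $x\in\mathcal O_\Sigma$.

By the second point, every element of $\mathcal U(F)$ has a positive power in $\Gamma'$, so $\Gamma'\cap\mathcal U$ is dense in $\operatorname{Res}_{F/\mathbb Q}\mathcal U$. Thus $G=T\ltimes U$, where $U=\operatorname{Res}_{F/\mathbb Q}\mathcal U$ and $T=G\cap\operatorname{Res}_{F/\mathbb Q}\mathcal T$.

The first point now gives (2). Hypothesis (1) holds because $\mathcal O_\Sigma\subseteq\mathcal O_F\otimes\mathbb Z_S$, and (3) holds because $M=1$. For (4), let $\lambda\colon\Gamma'\cap U\to\mathbb Z$ be a homomorphism invariant under conjugation by $\Gamma'$. It suffices to show that $\lambda=0$.

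Suppose $\Sigma$ contains a nonarchimedean place. Take $u\in\Gamma'\cap U$, and $m$ as above. The additive map $\mathcal O_\Sigma\to\mathbb Z$, $x\mapsto\lambda(u^{mx})$, equals $\operatorname{Tr}_{F/\mathbb Q}(ax)$ for some $a\in F$. So $a\mathcal O_\Sigma$ lies in the trace dual of $\mathcal O_F$, which is a finitely generated $\mathbb Z$-module. The ring $\mathcal O_\Sigma$ contains nonintegral elements, so it is not a finitely generated $\mathbb Z$-module. Hence $a=0$, and $\lambda(u)=0$.

Suppose instead that $[\mathcal G^\circ,\mathcal G^\circ]=\mathcal U$. Let $\mathfrak g$ and $\mathfrak u$ be the Lie algebras of $\mathcal G$ and $\mathcal U$ over $F$. Extend $\lambda$ to $U$ by Lemma 3. Its differential is a $\mathbb Q$-linear form on $\mathfrak u$ that vanishes on the $F$-subspace
$$\mathfrak v=\sum_{\gamma\in\Gamma'}(\operatorname{Ad}\gamma-1)\mathfrak u .$$
Since $\Gamma'$ is dense in $\mathcal G^\circ$, the group $\mathcal G^\circ$ acts trivially on $\mathfrak u/\mathfrak v$. Thus $\mathfrak v\supseteq[\mathfrak g,\mathfrak u]=[\mathfrak g,\mathfrak g]=\mathfrak u$, and $\lambda=0$.

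Theorem A now gives superrigidity in $T_\Gamma K_TU_S=T_\Gamma\mathcal C$. This subgroup of $\Gamma\mathcal C$ is closed, because $T_\Gamma$ is discrete and $K_T$ is compact. It has finite index by (2), so it is open. Hence $\Gamma$ is $L$-superrigid in $\Gamma\mathcal C$. ∎
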